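\documentclass[a4paper,12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{McDiarmid}{McDiarmid's Inequality}
\newtheorem*{Janson}{Janson's Inequality}
\newtheorem*{Thomason}{Thomason's Theorem}
\theoremstyle{definition}
\newtheorem*{eg}{Example}

\newcommand{\whp}{{\bf whp}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bi}[1]{{\bf\em #1}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[Covering, colouring and contracting]{Covering, colouring and contracting random Latin square graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that at least $c\sqrt{n\log n}$ translates of a random $\lfloor\sqrt n\rfloor$-element subset of a group of order $n$ are needed, with high probability, to cover the group. This answers a question of Green. The proof works in every Latin square, and gives non-trivial bounds for sets smaller than $\sqrt n$ by a power of $n$. We also prove an asymptotically best possible upper bound for the chromatic number of dense random Cayley graphs of arbitrary groups. Finally, we show that the Hadwiger number of a dense random Latin square graph always has order $n/\sqrt{\log n}$, with a constant that depends on the Latin square. This answers a question of Christofides and Markstr\"om.
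\end{abstract}

\maketitle

\section{Introduction}

Let $L$ be a Latin square whose rows, columns and symbols are indexed by $[n]$, and let $S$ be a set of symbols. In the \bi{Latin square graph} $G(L,S)$, distinct vertices $i,j\in[n]$ are adjacent when at least one of $L_{ij},L_{ji}$ belongs to $S$. Christofides and Markstr\"om~\cite{CM} introduced the model $\mathscr{G}(L_n,p)$, in which $(L_n)$ is a given sequence of Latin squares and $S$ is \bi{$p$-random}, meaning that it contains each symbol independently with probability $p$. The division table of a group gives a random Cayley graph, and the addition table of an abelian group gives a random Cayley sum graph.

The basic question about these models is how closely they imitate $\mathscr{G}(n,p)$. The difficulty is a shortage of randomness. To show that $\mathscr{G}(n,p)$ has no small dominating set, or no large complete minor, one takes a union bound over the candidates. In $\mathscr{G}(L_n,p)$ there can be far more candidates than there are likely choices of $S$.

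Most work on this difficulty concerns cliques and independent sets. For constant $p$, the bound $O((\log n)^2)$ of~\cite{AO,CM} was reduced to $O(\log n\log\log n)$ by Conlon, Fox, Pham and Yepremyan~\cite{CFPY}. This is best possible by a result of Green~\cite{Green05} on $\Z_2^m$. For cyclic groups of prime order, Green and Morris~\cite{GM} recovered the asymptotics of $\mathscr{G}(n,1/2)$. For smaller $p$ see~\cite{AP,CDM,Nenadov}.

In this paper we treat three other parameters: the covering (or domination) number, the chromatic number and the Hadwiger number. No assumption is made on the structure of the Latin square. Section~\ref{results} contains the statements and compares them with earlier work. The proofs occupy Sections~\ref{covering}, \ref{colouring} and~\ref{minors}. Section~\ref{final} has a further example and some open problems.

Logarithms without a base are natural, and \whp\ means with probability tending to $1$ as $n\to\infty$. We always assume that $n$ is sufficiently large.

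\section{Statements and discussion of the results}\label{results}

\subsection{Covering and domination}

For a subset $A$ of a group of order $n$, let $\tau(A)$ be the least number of left translates of $A$ whose union is the group. Counting and the greedy algorithm give
\[ \frac{n}{|A|}\leq\tau(A)\leq\frac{n}{|A|}\,(1+\log|A|). \]
Bollob\'as, Janson and Riordan~\cite{BJR} showed that a random set can be close to either bound, depending on how its size compares with $n$. When $|A|$ is well above $\sqrt n$, there are few enough candidate coverings for a union bound. At $|A|=\sqrt n$ this stops being true. Green~\cite[Problem~39]{GreenProblems} asked whether, for $n$ prime, a random subset of $\Z_n$ of size $\sqrt n$ can \whp\ cover $\Z_n$ with $100\sqrt n$ translates. He noted that the answer was unknown even with $1.01$ in place of $100$.

Our main theorem shows that the answer is no. Given a set $S$ of symbols, say that a set $T$ of rows \bi{covers} the column $x$ if $L_{ux}\in S$ for some $u\in T$. We interpret $1/0$ as $\infty$.

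\begin{theorem}[Covering]\label{main}
There is an absolute constant $c>0$ with the following property. Let $p=n^{-1/2-\eta}$, where $\eta=\eta(n)\geq0$, and let $D=D(n)$ be an integer with
\[ 1\leq D\leq c\min\left\{\sqrt{\log n},\,1/\eta\right\}. \]
Let $S$ be a $p$-random set of symbols of $L_n$. Then, with probability $1-n^{-\omega(1)}$, every set of at most $D/p$ rows leaves at least $2^{-16D}n$ columns uncovered.
\end{theorem}

A set of $D/p$ rows chosen without looking at $S$ leaves about $e^{-D}n$ columns uncovered on average. So in this range, knowledge of $S$ gains at most a constant factor in the exponent. For each fixed $D$ the theorem reaches below $p=n^{-1/2}$ by a power of $n$.

\begin{corollary}[Covering by translates]\label{translates}
Let $A$ be a uniformly random subset of size $m=n^{1/2-\eta}$ of a group of order $n$, where $\eta\geq0$. Then \whp
\[ \tau(A)\geq\frac c2\cdot\frac nm\cdot\min\left\{\sqrt{\log n},\,1/\eta\right\}. \]
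In particular, if $m=\lfloor\sqrt n\rfloor$ then \whp\ $\tau(A)\geq\frac c2\sqrt{n\log n}$.
\end{corollary}

\begin{proof}
Put $D=\lfloor c\min\{\sqrt{\log n},1/\eta\}\rfloor$. If $D=0$, use $\tau(A)\geq n/m$. Otherwise apply Theorem~\ref{main} with $L_{ux}=u^{-1}x$ and $p=m/n$. The row $u$ covers exactly the translate $uS$. Since $m$ is the most likely value of $|S|$, conditioning on $|S|=m$ multiplies the failure probability by at most $n+1$.
\end{proof}

If $L$ is symmetric, a dominating set $T$ of $G(L,S)$ covers every column outside $T$. Theorem~\ref{main} and the greedy algorithm therefore bound the \bi{domination number} $\gamma(G)$.

\begin{corollary}[Domination number]\label{domination}
If the $L_n$ are symmetric, then $G\in\mathscr{G}(L_n,n^{-1/2})$ satisfies \whp
\[ \tfrac c2\sqrt{n\log n}\leq\gamma(G)\leq\left(\tfrac12+o(1)\right)\sqrt n\log n. \]
\end{corollary}

\subsection{Colouring}

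Write $d=1/(1-p)$. For constant $p$, Bollob\'as~\cite{Bollobas} proved that the chromatic number of $\mathscr{G}(n,p)$ is \whp\ $(1+o(1))n/(2\log_dn)$. By analysing the greedy algorithm, Christofides and Markstr\"om~\cite{CM} bounded the list-chromatic number $\chi_l$ of $\mathscr{G}(L_n,p)$ by $(4+o(1))n/\log_dn$. Green~\cite{Green17} obtained Bollob\'as's value as an upper bound for the chromatic number of random Cayley sum graphs with $p=1/2$, on abelian groups of order coprime to $6$. We show that no algebraic hypothesis is needed.

\begin{theorem}[List-chromatic number; upper bound]\label{chromatic}
Let $p\geq n^{-o(1)}$ be bounded away from $1$. Then $G\in\mathscr{G}(L_n,p)$ satisfies \whp\ $\chi_l(G)\leq(1+o(1))n/\log_dn$. If the $L_n$ are symmetric, then \whp
\[ \chi_l(G)\leq(1+o(1))\frac{n}{2\log_dn}. \]
The latter bound also holds for the random Cayley graph of any group of order $n$, where each set $\{g,g^{-1}\}$ is chosen independently with probability $p$.
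\end{theorem}

The two bounds differ because in the non-symmetric case the edge probability can be $1-d^{-2}$ rather than $1-d^{-1}$. The second bound is attained for $p=1/2$ by the addition table of $\Z_n$, $n$ prime, since the independence number is then $(2+o(1))\log_2n$ by~\cite{GM}.

\subsection{Complete minors}

The \bi{Hadwiger number} $h(G)$ is the order of the largest complete minor of $G$. For constant $p$ it is \whp\ $(1+o(1))n/\sqrt{\log_dn}$ in $\mathscr{G}(n,p)$, by a theorem of Bollob\'as, Catlin and Erd\H os~\cite{BCE}. Christofides and Markstr\"om~\cite{CM} asked for its value in $\mathscr{G}(L_n,p)$, and in particular whether for $p=1/2$ it depends on the Latin squares. The order of magnitude does not, but the constant does.

\begin{theorem}[Hadwiger number]\label{hadwiger}
Fix $0<p<1$. For $G\in\mathscr{G}(L_n,p)$ put $h^*(G)=h(G)\sqrt{\log_dn}/n$. The following hold \whp.
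\begin{enumerate}
\item[(i)] For all $L_n$ we have $1-o(1)\leq h^*(G)\leq2+o(1)$. For symmetric $L_n$ we have $h^*(G)\leq\sqrt2+o(1)$.
\item[(ii)] For the subtraction table of $\Z_n$ we have $h^*(G)\geq\sqrt2-o(1)$.
\item[(iii)] For suitable symmetric $L_n$, with $n$ ranging over the powers of $2$, we have $h^*(G)=1+o(1)$.
\end{enumerate}
\end{theorem}

\section{Covering}\label{covering}

For a row $u$ and a symbol $s$, write $us$ for the column $x$ with $L_{ux}=s$. Both $u\mapsto us$ and $s\mapsto us$ are bijections. We extend the notation to sets, so that $TS$ is the set of columns covered by $T$. When $T$ is understood, we write
\[ r_S(x)=|\{u\in T:L_{ux}\in S\}|. \]

We first describe the approach. We expose $S$ in rounds. If $U$ is the set of columns that $T$ has not yet covered, a new symbol $s$ covers $|Ts\cap U|$ more, and the average of this over all $s$ is exactly $|T||U|/n$. We would like the next round to respect this average for all $T$ simultaneously. It suffices to describe the function $s\mapsto|Ts\cap U|$ approximately, using fewer bits than there are symbols in the round.

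Shortening a description by random sampling is a standard device for random Cayley graphs~\cite{AO,AP}. However, samples of $T$ and $U$ see a typical symbol only if the product of their sizes is of order at least $n$, which is too expensive. Instead we sample only from $T$, and use the fact that $U$ is determined by $T$ and the symbols already exposed. The indicator function of $U$ is bounded above by a truncated inclusion--exclusion sum. This is a polynomial of low degree in the indicator function of $T$, and it can be estimated from far fewer than $\sqrt n$ rows. The estimator is of the type used by Good and Toulmin~\cite{GT}, and the saving from low degree is similar to that in~\cite{KT}.

Two things can go wrong. Columns with large $r_S(x)$ may spoil the truncation, and a single row may have a large influence on the estimate. The second does occur, for instance when $T=S$ in an abelian group. Most of the work goes into these two points.

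We now fix the parameters. With $p$, $\eta$ and $D$ as in Theorem~\ref{main}, let
\begin{gather*}
k=2pn,\qquad t=\lfloor D/p\rfloor,\qquad J=16D,\qquad R=6\cdot10^6D,\qquad \Lambda=n^{1/10},\\
\eps=2^{-J-3},\qquad \delta=\frac{\eps^2}{(\log n)^2},\qquad \rho=\frac{\delta^2k}{t},\qquad H=\frac{3\log n}{\rho}.
\end{gather*}
Here $J$ is the number of rounds, $R$ is the degree of the polynomial and $\rho$ is the sampling rate. We have $\eta\leq c$ and $\log(1/\rho)=O(D+\log\log n+\eta\log n)$. So, if $c$ is small enough,
\begin{equation}\label{small}
\left(\frac{RH}{\rho\eps}\right)^R\leq n^{0.001},\qquad n^{0.49}\leq k\leq2\sqrt n,\qquad \frac{\sqrt n}2\leq t\leq n^{0.51}.
\end{equation}
Note also that $kt\leq2Dn$. We shall use the following inequality from~\cite{McDiarmid}.

\begin{McDiarmid}
Let $Z$ be a function of independent random variables, and suppose that changing the $i$th variable changes $Z$ by at most $c_i$. Then $\Pr(|Z-\E Z|\geq\lambda)\leq2\exp\{-2\lambda^2/\sum c_i^2\}$.
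\end{McDiarmid}

Call a set $S$ of symbols \bi{sparse} if $|S|\leq2k$ and
\begin{itemize}
\item[(a)] $|uS\cap u'S|\leq3\log n$ for all distinct rows $u,u'$;
\item[(b)] for every row $u$ and all distinct rows $v,v'$, at most $3\log n$ symbols $s\in[n]$ have both $vs$ and $v's$ in $uS$.
\end{itemize}

\begin{lemma}\label{sparse}
If $q\leq k/n$, then a $q$-random set of symbols is sparse with probability $1-n^{-\omega(1)}$.
\end{lemma}

\begin{proof}
The bound on the size follows from Chernoff's inequality. Condition (a) counts the pairs $\{L_{ux},L_{u'x}\}$, $x\in[n]$, contained in $S$. Condition (b) counts the pairs $\{L_{u,vs},L_{u,v's}\}$, $s\in[n]$, contained in $S$. In each case the pairs form a loopless $2$-regular multigraph on the symbols, which splits into three matchings. As $nq^2\leq4$, the probability that $S$ contains $j$ edges of a given matching is at most $4^j/j!$. For $j=\lceil\log n\rceil$ this is $n^{-\omega(1)}$, and there are $O(n^3)$ matchings to consider.
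\end{proof}

Let $S$ be sparse and let $T$ be a set of $t$ rows. For a symbol $s\in[n]$ and a row $u$ put
\[ a(s,u)=|Ts\cap uS|. \]
Expanding the square as a sum over $v,v'\in T$ and using (b), we get, for every $u$,
\begin{equation}\label{energy}
\sum_{s\in[n]}a(s,u)^2\leq t|S|+3t^2\log n\leq4t^2\log n.
\end{equation}
Say that $u$ is \bi{tied} to $s$ if $a(s,u)\geq t/\Lambda$. Then
\begin{equation}\label{ties}
\text{at most $2\Lambda$ rows are tied to any one symbol.}
\end{equation}
Indeed, by (a), any $j=\lceil2\Lambda\rceil$ rows tied to $s$ would cover at least $2t-3j^2\log n>t$ elements of $Ts$.

The next lemma controls the truncation error. Its proof combines sampling with the deletion method of R\"odl and Ruci\'nski~\cite{RR}. Call $S$ \bi{good} if it is sparse and, for every set $T$ of $t$ rows, there is $S_0\subseteq S$ with $|S_0|\leq2\delta k$ and
\begin{equation}\label{moment}
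\sum_{x:\,r_S(x)\leq H}\binom{r_{S\setminus S_0}(x)}{R}\leq\eps n.
\end{equation}

\begin{lemma}\label{good}
If $q\leq k/n$, then a $q$-random set $S$ of symbols is good with probability $1-n^{-\omega(1)}$.
\end{lemma}

\begin{proof}
Throughout, $j\in\{R/3,R\}$. A \bi{$j$-star} is a pair $(x,Q)$, where $x$ is a column, called the centre, and $Q$ is a set of $j$ rows. Its symbols are the $j$ distinct entries $L_{ux}$, $u\in Q$. It is \bi{present} if they all lie in $S$. Put
\[ \mu_j=\frac{n(4D)^j}{j!},\qquad m=\left\lfloor\frac{\delta k}{16R^2}\right\rfloor. \]
Fix a set $T'$ of at most $2\rho t$ rows. The expected number of present $j$-stars with $Q\subseteq T'$ is at most $\rho^j\mu_j$. Hence the expected number of sequences of $m$ such stars with pairwise disjoint sets of symbols is at most $(\rho^j\mu_j)^m$. There are at most $(n+1)^{2\rho t}$ sets $T'$, and $\rho t\log n=\delta^2k\log n=o(m)$. So, by Markov's inequality and Lemma~\ref{sparse}, with probability $1-n^{-\omega(1)}$ the set $S$ is sparse and has the following property.
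\begin{itemize}
\item[$(*)$] For both values of $j$ and every $T'$ with $|T'|\leq2\rho t$, there are fewer than $(2\rho^j\mu_j)^m$ such sequences.
\end{itemize}
We show that every such $S$ is good.

Fix $T$ with $|T|=t$. Call a present star $(x,Q)$ \bi{admissible} if $Q\subseteq T$, $r_S(x)\leq H$, and there are no distinct $u,u'\in Q$ with $u'$ tied to $L_{ux}$. Fix $j$, and put $N=\lceil8\mu_j\rceil$ and $\Delta=\lceil RN/(\delta k)\rceil$. Let $\mathscr{H}$ be a maximal family of at most $N$ admissible $j$-stars in which each symbol belongs to at most $\Delta$ stars. We claim that $|\mathscr{H}|<N$.

Suppose that $|\mathscr{H}|=N$. Let $T'$ be a $\rho$-random subset of $T$, and let $\mathscr{H}'$ consist of the stars of $\mathscr{H}$ with $Q\subseteq T'$. A given row is in at most $2kH^R$ stars of $\mathscr{H}$, and these numbers sum to at most $RN$. By McDiarmid's Inequality and~\eqref{small},
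\[ \Pr\left(|\mathscr{H}'|<\tfrac12\rho^jN\right)\leq2\exp\left\{-\frac{\rho^{2R}N}{4kRH^R}\right\}\leq2\exp\{-n^{0.4}\}. \]
Now fix a symbol $s$. If a star of $\mathscr{H}$ contains both $s$ and the row $u$, its centre lies in $Ts\cap uS$. Moreover, either the centre is $us$, or $u$ is not tied to $s$. So there are at most $(2t/\Lambda)H^R$ such stars, and these numbers sum over $u$ to at most $R\Delta$. Since $\Delta/t\geq\mu_j/(kt)\geq1/R!$, the probability that $s$ is in more than $2\rho^j\Delta$ stars of $\mathscr{H}'$ is at most
\[ 2\exp\left\{-\frac{\rho^{2R}\Delta\Lambda}{tRH^R}\right\}\leq2\exp\{-n^{0.09}\}. \]
We may therefore fix $T'$ with $|T'|\leq2\rho t$ such that $|\mathscr{H}'|\geq\rho^jN/2$ and each symbol is in at most $2\rho^j\Delta$ stars of $\mathscr{H}'$. The number of members of $\mathscr{H}'$ sharing a symbol with one of $m$ given stars is at most
\[ 2mR\rho^j\Delta\leq\frac{4mR^2\rho^jN}{\delta k}\leq\frac{\rho^jN}4. \]
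So we can choose $m$ stars with disjoint sets of symbols one at a time, with at least $\rho^jN/4\geq2\rho^j\mu_j$ choices at each step. This contradicts $(*)$ and proves the claim.

Let $S_j$ be the set of symbols lying in exactly $\Delta$ stars of $\mathscr{H}$. Then $|S_j|\leq RN/\Delta\leq\delta k$. By maximality, every admissible $j$-star avoiding $S_j$ is in $\mathscr{H}$, so there are at most $8\mu_j$ of them. Put $S_0=S_{R/3}\cup S_R$.

Call a column \bi{exceptional} if it lies in $uS\cap u'S$ for two distinct rows $u,u'$ tied to a common symbol of $S$. By~\eqref{ties} and (a), there are at most $2k(2\Lambda)^2\cdot3\log n\leq n^{3/4}$ exceptional columns. Let $x$ be any other column with $r_S(x)\leq H$, and let $y=r_{S\setminus S_0}(x)$. On the $y$ rows counted here, draw an arc from $u$ to $u'\neq u$ whenever $u'$ is tied to $L_{ux}$. Every out-degree is at most $1$, so the underlying graph is $3$-colourable. Thus $x$ is the centre of at least $\binom{\lceil y/3\rceil}{j}$ admissible $j$-stars avoiding $S_0$. Now
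\[ \binom yR\leq9^R\left(\binom{\lceil y/3\rceil}{R/3}+\binom{\lceil y/3\rceil}{R}\right). \]
For $R\leq y<3R$ this holds because $\binom yR\leq8^R$. For $y\geq3R$ it follows from $(z/R)^R\leq\binom zR\leq(ez/R)^R$, valid for $z\geq R$. Finally, $\mu_j\leq n(4eD/j)^j\leq33^{-R}n$ for both values of $j$. So the sum in~\eqref{moment} is at most $n^{3/4}H^R+16(9/33)^Rn\leq\eps n$.
\end{proof}

We can now construct the short descriptions. The following lemma is deterministic.

\begin{lemma}\label{sketch}
For every good set $S$ there is a family $\mathscr{F}$ of functions $[n]\to[0,1]$, with $\log|\mathscr{F}|\leq\eps k/(2J)$, such that the following holds. For every set $T$ of $t$ rows, with $U=[n]\setminus TS$, some $f\in\mathscr{F}$ satisfies
\[ \frac{|Ts\cap U|}{t}\leq f(s)+\eps\quad\text{for all }s\in[n],\qquad\text{and}\qquad\frac1n\sum_{s\in[n]}f(s)\leq\frac{|U|}n+4\eps. \]
\end{lemma}

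\begin{proof}
Let $S_0$ be a set of at most $2\delta k$ symbols and let $T_1,T_2,T_3$ be sets of at most $2\rho t$ rows each. We define a function from these data and $S$. Put $X=[n]\setminus T_3S$. Call the pair $(s,u)$ \bi{flagged} if $|T_3s\cap uS|\geq\rho t/\Lambda$. For a set $V$ of rows let
\[ y(s,x,V)=|\{u\in V:L_{ux}\in S\setminus S_0\text{ and $(s,u)$ is not flagged}\}|. \]
Define
\[ f_0(s)=\frac1{\rho t}\sum_{x\in T_1s\cap X}\ \sum_{j=0}^R\left(-\frac1\rho\right)^j\binom{y(s,x,T_2)}{j}, \]
and let $f(s)$ be the point of $[0,1]$ nearest to $f_0(s)$. Let $\mathscr{F}$ be the family of all functions obtained in this way. Then
\[ \log|\mathscr{F}|\leq(2\delta k+6\rho t)\log(n+1)\leq\frac{3\eps^2k}{\log n}\leq\frac{\eps k}{2J}. \]

Given $T$, choose $S_0$ as in~\eqref{moment}. If $T_3$ is a $\rho$-random subset of $T$, then $\Pr(x\in X)=(1-\rho)^{r_S(x)}$, and $|T_3s\cap uS|$ is binomial with mean $\rho a(s,u)$. Also $\rho t/\Lambda\geq n^{0.3}$. By Chernoff's inequality we may fix $T_3\subseteq T$ of size at most $2\rho t$ such that
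\begin{itemize}
\item $r_S(x)\leq H$ for all $x\in X$;
\item $a(s,u)\leq2t/\Lambda$ for all pairs which are not flagged;
\item $a(s,u)\geq t/(2\Lambda)$ for all flagged pairs.
\end{itemize}
Note that $U\subseteq X$.

Let $b(y)=\sum_{j=0}^R(-1)^j\binom yj$. Then $b(0)=1$ and, as $R$ is even, $b(y)=\binom{y-1}R$ for $y\geq1$. In particular $b$ is non-negative, so
\begin{equation}\label{majorant}
F(s):=\frac1t\sum_{x\in Ts\cap X}b(y(s,x,T))\geq\frac{|Ts\cap U|}t.
\end{equation}

We first bound the average of $F$. Each column $x$ lies in $Ts$ for exactly $t$ symbols $s$. So the pairs $(s,x)$ with $y(s,x,T)=r_{S\setminus S_0}(x)$ contribute to $\sum_sF(s)$ at most
\[ \sum_{x\in X}b(r_{S\setminus S_0}(x))\leq|U|+|S_0|t+\eps n\leq|U|+2\eps n, \]
where we used~\eqref{moment}. For every other pair in the sum, $x\in Ts\cap uS$ for some flagged $(s,u)$ with $u\in T$. By~\eqref{energy}, the number of these pairs is at most
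\[ \sum_{u\in T}\frac{2\Lambda}t\sum_{s\in[n]}a(s,u)^2\leq8\Lambda t^2\log n. \]
Each contributes at most $H^R/t$, and $8\Lambda tH^R\log n\leq\eps n$ by~\eqref{small}. Hence
\begin{equation}\label{average}
\sum_{s\in[n]}F(s)\leq|U|+3\eps n.
\end{equation}

Now let $T_1$ and $T_2$ be independent $\rho$-random subsets of $T$, and fix $s$. Since $\E\binom{y(s,x,T_2)}j=\rho^j\binom{y(s,x,T)}j$, we have $\E f_0(s)=F(s)$. For $x\in X$, the inner sum in the definition of $f_0$ has absolute value at most $M=(R+1)(H/\rho)^R$. So adding a row to $T_1$, or removing one, changes $f_0(s)$ by at most $M/(\rho t)$. Adding the row $u$ to $T_2$, or removing it, has no effect if $(s,u)$ is flagged. Otherwise it changes $f_0(s)$ by at most $2Ma_u/(\rho t)$, where $a_u=|Ts\cap uS\cap X|\leq2t/\Lambda$. Since $\sum_{u\in T}a_u\leq tH$, the squares of all these changes sum to at most
\[ \left(\frac{2M}{\rho t}\right)^2\left(t+\frac{2t^2H}\Lambda\right)\leq\frac{12M^2H}{\rho^2\Lambda}\leq n^{-0.09}. \]
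By McDiarmid's Inequality and a union bound over $s$, there is a choice of $T_1$ and $T_2$, of size at most $2\rho t$ each, with $|f_0(s)-F(s)|\leq\eps$ for all $s$. For this choice $\min\{1,F(s)\}-\eps\leq f(s)\leq F(s)+\eps$. The lemma follows from~\eqref{majorant} and~\eqref{average}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $A_1,\dots,A_J$ be independent $(2p/J)$-random sets of symbols, and put $B_i=A_1\cup\dots\cup A_i$, with $B_0=\emptyset$. Each symbol is in $B_J$ with probability at least $p$. By monotonicity it is enough to consider $S=B_J$ and $|T|=t$.

By Lemma~\ref{good} and Chernoff's inequality, with probability $1-n^{-\omega(1)}$ every $B_i$ is good and every $A_i$ has size at most $2k/J$. Condition on $B_{i-1}$, suppose that it is good, and let $\mathscr{F}$ be its family from Lemma~\ref{sketch}. Since $e^z\leq1+2z$ on $[0,1]$, each $f\in\mathscr{F}$ satisfies
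\[ \E\exp\Big\{\sum_{s\in A_i}f(s)\Big\}\leq\exp\Big\{\frac{2k}{Jn}\sum_{s\in[n]}f(s)\Big\}. \]
So, with probability at least $1-e^{-\eps k/(2J)}$,
\[ \sum_{s\in A_i}f(s)\leq\frac kJ\Big(\frac2n\sum_{s\in[n]}f(s)+\eps\Big)\qquad\text{for all }f\in\mathscr{F}. \]
With probability $1-n^{-\omega(1)}$, all these events hold for every $i$.

Assume that they do, and let $T$ be any set of $t$ rows. Put $U_i=[n]\setminus TB_i$ and $\beta_i=|U_i|/n$. Using the function $f$ that Lemma~\ref{sketch} gives for $T$ and $B_{i-1}$, we obtain
\begin{align*}
\beta_{i-1}-\beta_i&\leq\frac1n\sum_{s\in A_i}|Ts\cap U_{i-1}|\leq\frac tn\sum_{s\in A_i}(f(s)+\eps)\\
&\leq\frac{tk}{nJ}(2\beta_{i-1}+11\eps)\leq\frac{\beta_{i-1}}4+2\eps.
\end{align*}
Thus $\beta_i\geq\beta_{i-1}/2$ whenever $\beta_{i-1}\geq8\eps=2^{-J}$. As $\beta_0=1$, it follows that $\beta_J\geq2^{-J}=2^{-16D}$.
\end{proof}

\section{Colouring}\label{colouring}

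As in~\cite{Bollobas}, we show that every large set of vertices contains an independent set of nearly optimal size. There are too many large sets for a union bound. So, in the spirit of~\cite{Green17}, we first pass to smaller subsets on which the symbols are well spread. The overlaps between independent sets are then controlled by a spanning forest, which is why no arithmetic is needed. We use Janson's Inequality in the following form; see~\cite{JLR}.

\begin{Janson}
Let $Z$ count the members of a family $(C_i)$ of sets which are disjoint from a $p$-random set $S$. Let $\bar\Delta=\sum\Pr((C_i\cup C_j)\cap S=\emptyset)$, summed over all ordered pairs with $C_i\cap C_j\neq\emptyset$, including those with $i=j$. Then $\Pr(Z=0)\leq\exp\{-(\E Z)^2/(2\bar\Delta)\}$.
\end{Janson}

\begin{proof}[Proof of Theorem~\ref{chromatic}]
We treat the three cases together. Each pair of vertices carries a set of exactly $a$ symbols, and is an edge if one of them is in $S$. At each vertex, each symbol is carried by at most two pairs. For symmetric Latin squares we take $a=1$. For Cayley graphs we take $a=1$ and regard $\{g,g^{-1}\}$ as one symbol. For general Latin squares we take $a=2$, and give each pair with $L_{ij}=L_{ji}$ an extra symbol of its own, which can only add edges.

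Fix $0<\eps<1$, and put
\[ b=d^a,\quad\ell=\lfloor(2-\eps)\log_bn\rfloor,\quad\delta=\eps/10,\quad m=\lceil n^{1-\delta/4}\rceil,\quad w=\lceil n^{1-\delta}\rceil. \]
Then $b=O(1)$, $\ell\to\infty$ and $\ell=n^{o(1)}$. Call a set $W$ of $w$ vertices \bi{spread} if two independent uniformly random pairs in $W$ share a symbol with probability at most $5/m$.

Given a pair and a vertex $y$, at most $4$ vertices $z$ are such that $yz$ shares a symbol with that pair. So, in a random ordering of any set of $v$ vertices, two given distinct pairs of positions share a symbol with probability at most $4/(v-3)$. This has two consequences. Firstly, by averaging, every set of $m$ vertices has a spread subset. Secondly, all but an $o(1)$ fraction of the $\ell$-subsets of any $w$-set are \bi{rainbow}, meaning that they carry $a\binom\ell2$ distinct symbols.

Fix a spread set $W$ and let $Z$ count its independent rainbow $\ell$-subsets. Let $X$ and $Y$ be independent uniformly random ordered $\ell$-subsets of $W$. Let $F$ be the graph formed by those pairs in $Y$ which share a symbol with some pair in $X$. Then $X$ and $Y$ have at most $a\,e(F)$ symbols in common, so
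\[ \frac{\bar\Delta}{(\E Z)^2}\leq(1+o(1))\,\E\left(b^{e(F)}\mathbf{1}_{e(F)\geq1}\right). \]
We split according to the number $j$ of edges in a largest forest of $F$. Note that $j<\ell$ and $e(F)\leq j(j+1)/2$. Since $W$ is spread, $j=1$ contributes at most $5b\ell^4/m$.

For $j\geq2$, there are at most $\ell^{2j}$ choices for the forest on the positions of $Y$. Fix $X$, root each tree, and reveal every vertex of $Y$ after its parent. As $X$ carries at most $\ell^2$ symbols, each vertex other than a root has at most $2\ell^2$ possible values. So the contribution is at most
\[ \left(4\ell^4b^{(j+1)/2}/w\right)^j. \]
For $j=2$ this is $n^{-2+2\delta+o(1)}$. For $3\leq j\leq\ell/2-1$ we have $b^{(j+1)/2}\leq\sqrt n$, so it is at most $n^{-1.1}$. For larger $j$ we have $b^{(j+1)/2}\leq n^{1-\eps/2}$, so it is at most $n^{-\eps j/3}=n^{-\omega(1)}$.

Janson's Inequality now gives $\Pr(Z=0)\leq\exp\{-n^{1-\delta/4-o(1)}\}=o(n^{-w})$. Therefore \whp\ every spread set, and so every set of $m$ vertices, contains an independent set of size $\ell$.

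We finish with a standard argument due to Kahn. Give each vertex a list of at least $n/\ell+m$ colours. As long as some colour is in the lists of $m$ uncoloured vertices, use it on an independent set of $\ell$ of them and delete it from all lists. This happens at most $n/\ell$ times. Afterwards each uncoloured vertex has at least $m$ colours, and each colour is available to fewer than $m$ of these vertices. By Hall's theorem they can be given distinct colours. Since $m=o(n/\ell)$ and $\eps$ was arbitrary, \whp\ $\chi_l(G)\leq(1+o(1))an/(2\log_dn)$.
\end{proof}

\section{Complete minors}\label{minors}

The lower bounds come from the following special case of a result in~\cite{Thomason}.

\begin{Thomason}
Fix $0<q<1$ and $\kappa>0$. Every graph on $n$ vertices with density at least $1-q$ and vertex connectivity at least $\kappa n$ has Hadwiger number at least $(1-o(1))n/\sqrt{\log_{1/q}n}$.
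\end{Thomason}

For the upper bounds, call a family of disjoint non-empty vertex sets \bi{$\ell$-complete} if each has size at most $\ell$ and every two are joined by an edge. A minor has at most $n/\ell$ branch sets of size greater than $\ell$. So, if $h(G)\geq(1+\eps)n/\ell$, then $G$ has an $\ell$-complete family with at least $\eps n/\ell$ members.

\begin{proof}[Proof of Theorem~\ref{hadwiger}]
By McDiarmid's Inequality, \whp\ every two vertices have at least $p^2n/2$ common neighbours, so the connectivity is linear in $n$. Every degree is at least $|S|-1$. For the subtraction table it is at least $|S\cup(-S)|-1$, which is \whp\ $(1-d^{-2}+o(1))n$. Thomason's Theorem gives (ii) and the lower bounds in (i) and (iii).

We turn to the upper bounds in (i). Put $a=1$ if $L_n$ is symmetric and $a=2$ otherwise. Fix a small $\eps>0$ and let
\[ \ell=\left\lfloor\sqrt{(\tfrac12-\eps)(\log_dn)/a}\right\rfloor,\qquad m=\left\lfloor\sqrt n/(\log n)^2\right\rfloor. \]
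For disjoint sets $X,Y$ of size at most $\ell$, let $C(X,Y)$ be the set of symbols $L_{xy}$ and $L_{yx}$ with $x\in X$ and $y\in Y$. It has at most $a\ell^2$ elements. Call a sequence of $m$ disjoint sets of size at most $\ell$ \bi{generic} if at least $m^2/3$ of its pairs have pairwise disjoint sets $C(X,Y)$. A given generic sequence is $\ell$-complete with probability at most
\[ \left(1-d^{-a\ell^2}\right)^{m^2/3}\leq\exp\{-m^2n^{-1/2+\eps}/3\}=o\left((n+1)^{-\ell m}\right). \]
So \whp\ no generic sequence is $\ell$-complete.

On the other hand, every family of at least $\eps n/\ell$ disjoint sets of size at most $\ell$ contains a generic sequence. Indeed, given members $X$, $Y$ and $X'$, at most $4\ell^3$ members $Y'$ have $C(X',Y')\cap C(X,Y)\neq\emptyset$. So, among $m$ random members, the expected number of intersections between the symbol sets of two different pairs is $O(m^4\ell^4/n)=o(m^2)$. We discard one pair for each such intersection. It follows that \whp\ $h(G)<(1+\eps)n/\ell$, which proves (i).

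For (iii), let $M$ be a power of $2$ with $(\log n)^3\leq M<2(\log n)^3$. Let $A$ and $B$ be abelian groups of orders $n/M$ and $M$. Given permutations $\phi_{ij}=\phi_{ji}$ of $B$, for $i,j\in A$, the formula
\begin{equation}\label{twist}
L_{(i,x),(j,y)}=(i+j,\phi_{ij}(x+y))
\end{equation}
defines a symmetric Latin square on $A\times B$. Call the sets $\{i\}\times B$ \bi{blocks}. By Chernoff's inequality, \whp\ $S$ misses at least $(1-p-o(1))M$ symbols in every block. Fix such an $S$, and choose the permutations uniformly and independently at random, one for each unordered pair $\{i,j\}$.

Now take $\ell=\lfloor\sqrt{(1-\eps)\log_dn}\rfloor$, and fix a family of at least $\eps n/\ell$ disjoint non-empty sets of size at most $\ell$. Greedily choose $n^{1-o(1)}$ of them, no two of which meet the same block. Different pairs of these sets depend on different permutations. Each pair depends on at most $\ell^2$ values of the permutations, so it has no edge between its two sets with probability at least
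\[ \left(1-p-o(1)-\ell^2/M\right)^{\ell^2}\geq n^{-1+\eps-o(1)}. \]
Hence the family is $\ell$-complete with probability at most $\exp\{-n^{1+\eps-o(1)}\}$. There are at most $(n+1)^n$ families, so \whp\ $h(G)<(1+\eps)n/\ell$. Letting $\eps$ tend to $0$ slowly and averaging over the permutations gives the required squares $L_n$.
\end{proof}

\section{Conclusion and open problems}\label{final}

Corollary~\ref{translates} settles Green's question for sets of size $\sqrt n$, but it does not determine the order of $\tau(A)$. We expect this to be $\sqrt n\log n$. We lose the square root because both the degree $R$ and $\log(1/\rho)$ are at least of order $D$, while $\rho^{-R}$ must be a small power of $n$. It also remains open whether $\tau(A)|A|/n\to\infty$ \whp\ when $|A|=n^\theta$, for fixed $0<\theta<1/2$. Our lower bound on this ratio is of order $1/(1/2-\theta)$.

For symmetric Latin squares, we expect that the constant $\sqrt2$ in Theorem~\ref{hadwiger}(i) can be replaced by $1$.

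Our methods do not settle two well-known conjectures of Alon. The first is that a random Cayley graph of density $p$ has independence number at most $p^{-1}(\log n)^{O(1)}$; see~\cite{AP}. The second is that every group of order $n$ has a Cayley graph whose clique and independence numbers are both $O(\log n)$; see~\cite{CFPY}. The squares in~\eqref{twist} show that the second conjecture, unlike the results of this paper, cannot extend to all Latin squares.

\begin{eg}
Take $A=B=\Z_2^m$ in~\eqref{twist}, so that $M=2^m$ and $n=M^2$, and choose the permutations at random. Given $S$, let $S'=\{z:(0,z)\in S\}$. The block $\{i\}\times B$ induces the Cayley sum graph of $\phi_{ii}^{-1}(S')$, which is a uniformly random set of size $|S'|$.

Green~\cite{Green05} proved that, for some $c'>0$, the Cayley sum graph of a $\frac12$-random subset of $\Z_2^m$ \whp\ has a clique of size $c'm\log m$. By monotonicity the same holds for a random set of any given size at least $M/2$. For smaller sizes we get an independent set instead. So, for fixed $S'$, each block independently contains neither with probability $o(1)$. There are $M$ blocks and only $2^M$ sets $S'$.

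Hence there is a symmetric Latin square $L$ of order $n$ such that, for \emph{every} $S$, the graph $G(L,S)$ has a clique or an independent set of size $\Omega(\log n\log\log n)$.
\end{eg}

\end{document}
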